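\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\one}[1]{1_{\{#1\}}}
\allowdisplaybreaks

\begin{document}
\title{Two Entangled Qubits Cannot Close the Detection Loophole at Efficiency One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers Bell tests on two qubits with inefficient detectors. With two settings per party, Eberhard showed that any efficiency above $2/3$ allows a violation, provided that the state is entangled weakly enough. It has been open whether more settings can push this threshold arbitrarily close to zero. We prove that they cannot. For every two-qubit state we construct one local model that exactly reproduces all projective measurements, including their no-click events, whenever the two efficiencies satisfy $\eta_A+\eta_B\le1$. For a pure state with larger Schmidt weight $q$ the model reaches the common efficiency $1/(1+q)$, which is the Gisin--Gisin value at maximal entanglement. The critical efficiency of two qubits thus lies between $1/2$ and $2/3$; we do not determine its exact value. Two variations are also treated. Every two-qubit state is local for all generalized measurements at efficiency $1/3$. If one party performs projective measurements with a perfect detector, the other still needs an efficiency above $1/16$.
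\end{abstract}

\section{Introduction}

Our goal is to bound the detection efficiency that a Bell test on two qubits requires, when neither the state nor the number of measurement settings is restricted. In such a test a source sends one qubit to Alice and one to Bob, and each of them chooses a measurement. Alice's detector fires with probability $\eta_A$ and Bob's with probability $\eta_B$, independently of each other and of everything else. A detector that does not fire returns the symbol $\varnothing$. If the statistics, with $\varnothing$ counted as an outcome, can be generated from shared randomness alone, then no Bell inequality is violated. That losses can make this possible is known as the detection loophole \cite{Pea70,Rev14}.

Eberhard \cite{Ebe93} found that two qubits and two settings per party give a violation whenever $\eta_A=\eta_B>2/3$. The threshold is approached as the entanglement tends to zero, and partially entangled qubits were used for this reason in the loophole-free photonic experiments \cite{Giu15,Sha15}. If one detector is perfect, the threshold for the other is $1/2$ with two settings \cite{CaLa07,BGSS07}. Brunner \emph{et al.} \cite{BGSS07} lowered it to about $0.43$ with a third setting, so additional settings do help weakly entangled qubits. When the dimension may grow along with the number of settings, both thresholds tend to zero \cite{Mas02,VPB10}. The question is whether they already do so for qubits.

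Two kinds of local models are available, and neither answers this question. Those of the first kind work for every state but restrict the number of settings. With $M$ settings per party, Massar and Pironio \cite{MaPi03} reach efficiency $2/(M+1)$, and refinements for binary outcomes appear in \cite{WDAP08,Cop21}. Those of the second kind allow a continuum of settings but require maximal entanglement \cite{GiGi99,Lar99}. Gisin and Gisin \cite{GiGi99} pointed out in 1999 that their model covers neither partially entangled states nor generalized measurements. To the best of our knowledge, no positive efficiency was known at which all two-qubit states are local for arbitrarily many settings.

We show that $1/2$ is such an efficiency for projective measurements. The difficulty is that a weakly entangled state has very rare outcomes. A model must keep these outcomes rare even in the rounds in which the other detector is silent, and the usual construction fails to do so by an unbounded factor. We divide the probability of each pair of outcomes between two submodels. The shares depend on the ratio of the two marginal probabilities, and they are arranged so that the parties can realize them with a shared random threshold.

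Section~\ref{sec:main} defines the problem, states the main theorem and relates it to earlier simulation protocols. Section~\ref{sec:special} discusses special cases, and Section~\ref{sec:ex} shows by an example where the usual construction breaks down. Section~\ref{sec:var} states the results for generalized measurements and for one perfect detector. The main theorem is proved in Section~\ref{sec:proof}, and the two variations are proved in the Appendix.

\subsection{Notation and Assumptions}

We write $t_+=\max\{t,0\}$, $\sS$ for the unit sphere of $\mathbb R^3$, and $z=(0,0,1)$. The measure $\sigma$ is surface area on $\sS$ divided by $\pi$, so that $\sigma(\sS)=4$. For $u,w\in\sS$,
\begin{equation}\label{eq:ks}
\int (u\cdot\lambda)_+\,d\sigma(\lambda)=1,\qquad
\int (u\cdot\lambda)_+\one{w\cdot\lambda>0}\,d\sigma(\lambda)=\frac{1+u\cdot w}{2}.
\end{equation}
These identities underlie the Kochen--Specker model of a qubit \cite{KoSp67}. They follow on splitting each factor into its even and odd parts, because $\int|u\cdot\lambda|\,d\sigma=2$ and $\int\lambda\operatorname{sgn}(w\cdot\lambda)\,d\sigma=2w$.

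Let $\Pi_x$ be the qubit projector with Bloch vector $x\in\sS$. A projective measurement is a pair $\{\Pi_x,\Pi_{-x}\}$, whose outcomes we call $x$ and $-x$. A generalized measurement (POVM) is assumed to have finitely many outcomes. It is a coarse graining of a POVM of the form $\{\mu_a\Pi_{x_a}\}$, where
\begin{equation}\label{eq:povm}
\mu_a>0,\qquad \sum_a\mu_a=2,\qquad \sum_a\mu_ax_a=0.
\end{equation}

In suitable local bases an entangled pure state is $\sqrt q\,|00\rangle+\sqrt{1-q}\,|11\rangle$ with $1/2\le q<1$. We call $q$ its larger Schmidt weight and put
\[
c=2q-1,\qquad s=\sqrt{1-c^2},\qquad T=\operatorname{diag}(s,s,1).
\]
We reverse the sign of the second coordinate of Bob's Bloch vectors, which only relabels his measurements. The Born probability of a pair of projectors is then
\[
Q(x,y)=\tfrac14\,(1+cx_3+cy_3+x\cdot Ty).
\]
Define
\[
p(x)=\frac{1+cx_3}{2}\in[1-q,q],\qquad v(x)=\frac{Tx+cz}{2p(x)}.
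\]
Here $p(x)$ is the probability of outcome $x$, and $v(x)$ is the conditional state of the other qubit. It is a unit vector, since $|Tx+cz|^2=(1+cx_3)^2$. We have
\begin{align}
&Q(x,y)=p(x)\,\frac{1+v(x)\cdot y}{2}=p(y)\,\frac{1+x\cdot v(y)}{2},\label{eq:two}\\
&p(x)v(x)+p(-x)v(-x)=cz.\label{eq:ns}
\end{align}

\section{Problem Statement and Main Result}\label{sec:main}

For a state $\rho$ and measurements $A=\{A_a\}$ and $B=\{B_b\}$, let $Q(a,b|A,B)=\operatorname{tr}[\rho(A_a\otimes B_b)]$, with marginals $Q(a|A)$ and $Q(b|B)$. At efficiencies $\eta_A,\eta_B\in(0,1]$ the observed distribution is
\begin{equation}\label{eq:loss}
\begin{aligned}
P(a,b|A,B)&=\eta_A\eta_B\,Q(a,b|A,B), &
P(a,\varnothing|A,B)&=\eta_A(1-\eta_B)\,Q(a|A),\\
P(\varnothing,b|A,B)&=(1-\eta_A)\eta_B\,Q(b|B), &
P(\varnothing,\varnothing|A,B)&=(1-\eta_A)(1-\eta_B).
\end{aligned}
\end{equation}

\begin{definition}
The state $\rho$ is \emph{$(\eta_A,\eta_B)$-local} for given classes of measurements if there are a probability space $(\Omega,\nu)$ and response probabilities $R_A(\,\cdot\,|A,\omega)$ and $R_B(\,\cdot\,|B,\omega)$ such that
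\[
P(a,b|A,B)=\int R_A(a|A,\omega)\,R_B(b|B,\omega)\,d\nu(\omega)
\]
for all $A$ and $B$ in these classes and all outcomes, $\varnothing$ included.
\end{definition}

One space $(\Omega,\nu)$ must serve all measurements at once. A local state therefore satisfies every Bell inequality, whatever the number of settings and however the no-click events are treated. Our main result is the following.

\begin{theorem}\label{thm:main}
A pure two-qubit state with larger Schmidt weight $q$ is $(\eta_A,\eta_B)$-local for all projective measurements whenever
\begin{equation}\label{eq:main}
(1-\eta_A)(1-\eta_B)\ \ge\ q^2\,\eta_A\eta_B .
\end{equation}
In particular, every two-qubit state, pure or mixed, is $(\eta_A,\eta_B)$-local for all projective measurements whenever
\[
\eta_A+\eta_B\le1 .
\]
\end{theorem}

\begin{remark}\label{rem:post}
Locality is preserved when each party processes its own outcome at random. Hence the theorem also covers all two-outcome qubit POVMs, since these can be performed by measuring in an eigenbasis and randomizing the result. For the same reason it covers independent dark counts, and efficiencies that vary with the local setting or outcome but do not exceed $\eta_A$ and $\eta_B$.
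\end{remark}

\subsection{Connections with the Simulation of Entanglement}

The lossless correlations of two qubits can be simulated with shared randomness and a short message. Two bits suffice for projective measurements \cite{ToBa03} and for POVMs \cite{RTQ23}. For projective measurements, Renner and Quintino \cite{ReQu23} reduced the message to a trit. Any such protocol gives a model without communication: the message is guessed in advance, and the sender outputs $\varnothing$ if the guess is wrong.

That model is correct in the rounds in which both detectors fire. It need not satisfy the other equations in \eqref{eq:loss}, because nothing controls the receiver's output after a wrong guess. For the maximally entangled state, symmetry makes this output uniform, as it should be. For other states the single-click probabilities are a real constraint, and Eberhard's argument depends on them.

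Our proof uses both factorizations in \eqref{eq:two}. Brunner, Gisin, Popescu and Scarani \cite{BGPS08} also distinguish cases according to which party has the more biased marginal. They simulate partial entanglement with nonlocal boxes, one of which compares the two biases. Here no such resource is available, and the comparison is replaced by a weighting that can be carried out locally.

\section{Special Cases}\label{sec:special}

\subsection{Equal Efficiencies}

For $\eta_A=\eta_B=\eta$, condition \eqref{eq:main} reads
\[
\eta\le\frac1{1+q}.
\]
At $q=1/2$ this is $2/3$, the value that the Gisin--Gisin model gives under independent losses. Let $\eta^*$ be the supremum of those $\eta$ for which every two-qubit state is $(\eta,\eta)$-local for all projective measurements. Theorem~\ref{thm:main} and Eberhard's violation \cite{Ebe93} give the following bounds.

\begin{corollary}
$1/2\le\eta^*\le2/3$.
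\end{corollary}

\subsection{Unequal Efficiencies}

It is convenient to describe each detector by its odds of losing the particle,
\[
\ell_A=\frac{1-\eta_A}{\eta_A},\qquad \ell_B=\frac{1-\eta_B}{\eta_B}.
\]
Two qubits violate a two-setting inequality when $\ell_A+\ell_B<1$ \cite{CaLa07}. By Theorem~\ref{thm:main}, projective measurements on two qubits violate no inequality when $\ell_A\ell_B\ge1$. This condition cannot hold if one detector is perfect, a case that we take up in Section~\ref{sec:perfect}.

\section{Example}\label{sec:ex}

We examine the direct extension of the Gisin--Gisin construction to a partially entangled state. The hidden variable is $\lambda\in\sS$, with unnormalized density $w(\lambda)$ with respect to $\sigma$. Bob always outputs the direction $y$ for which $y\cdot\lambda>0$. Alice outputs $x$ with probability $p(x)(v(x)\cdot\lambda)_+/w(\lambda)$. By \eqref{eq:ks} and \eqref{eq:two}, the pair $(x,y)$ then has weight $Q(x,y)$. Alice's probabilities can be at most one only if $w$ is at least
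\begin{equation}\label{eq:env}
e(\lambda):=\max_{x\in\sS}\,p(x)\,v(x)\cdot\lambda
=\frac{|T\lambda|+c\lambda_3}{2}
=\frac{\sqrt{s^2+c^2\lambda_3^2}+c\lambda_3}{2}>0 .
\end{equation}
For $q>1/2$, Bob's rarest outcome $-z$ therefore has weight at least
\[
\int_{\lambda_3<0}e\,d\sigma=\int_0^1\Bigl(\sqrt{s^2+c^2u^2}-cu\Bigr)du=(1-q)(1+L),
\qquad L=\frac qc\ln\frac{q}{1-q}.
\]
If the parties exchange roles half of the time, this weight is at least $(1-q)(1+L/2)$. At common efficiency $\eta$, equation \eqref{eq:loss} allows only $(1-q)/\eta$. The construction thus needs $\eta\le2/(2+L)$, which tends to zero as $q\to1$. The two approaches compare as follows.

\begin{center}
\begin{tabular}{l|cccc}
$q$ & $0.75$ & $0.9$ & $0.99$ & $0.999$\\ \hline
Limit of the direct extension, $2/(2+L)$ & $0.548$ & $0.447$ & $0.301$ & $0.224$\\
Theorem~\ref{thm:main}, $1/(1+q)$ & $0.571$ & $0.526$ & $0.503$ & $0.500$
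\end{tabular}
\end{center}

\section{Two Variations}\label{sec:var}

\subsection{Generalized Measurements}

Qubit POVMs with three or more outcomes are not covered by Remark~\ref{rem:post}. They obey a bound of the same form with a different constant.

\begin{theorem}\label{thm:povm}
Every two-qubit state is $(\eta_A,\eta_B)$-local for all POVMs whenever
\[
(1-\eta_A)(1-\eta_B)\ge4\,\eta_A\eta_B ,
\]
and in particular whenever $\eta_A,\eta_B\le1/3$.
\end{theorem}

The proof is in Appendix~A.

\begin{remark}
A POVM compressed to a two-dimensional subspace is a qubit POVM. So Theorem~\ref{thm:povm} holds in every finite dimension for all mixtures of pure states of Schmidt rank at most two. A Bell violation at efficiencies of at most $1/3$ certifies a Schmidt number of at least three.
\end{remark}

\subsection{One Perfect Detector}\label{sec:perfect}

In atom--photon experiments one particle is detected almost surely. With $N$ settings and $N$-dimensional systems, the efficiency on the other side can approach $1/N$ \cite{VPB10}. For qubits it falls from $1/2$ to about $0.43$ on passing from two settings to three \cite{BGSS07}. The next theorem shows that it does not continue to zero.

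\begin{theorem}\label{thm:one}
Every two-qubit state is $(\eta_A,1)$-local for all POVMs of Alice and all projective measurements of Bob whenever $\eta_A\le1/16$.
\end{theorem}

The proof is in Appendix~B. We do not claim that the constants in Theorems~\ref{thm:povm} and~\ref{thm:one} are optimal.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Product states are local at all efficiencies. A finite mixture of local states is local, because \eqref{eq:loss} is affine in $\rho$. Moreover, $\eta_A+\eta_B\le1$ is condition \eqref{eq:main} with $q=1$, and so it implies \eqref{eq:main} for every $q$. Here and in the Appendix it is therefore enough to treat a pure state with $1/2\le q<1$.

We first reduce the problem to the construction of an unnormalized model with exact coincidences and sufficiently few clicks. We then build such a model from two branches.

\subsection{Completing a Partial Model}

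A \emph{partial model} consists of a measure space $(\Omega,\nu)$ of finite mass $m$ and response probabilities $R_A,R_B$ such that
\[
\int R_A(a|A,\omega)\,R_B(b|B,\omega)\,d\nu=Q(a,b|A,B)\qquad\text{for all }a,b\ne\varnothing .
\]
Its \emph{click weights} are $\alpha(a|A)=\int R_A(a|A,\omega)\,d\nu$ and $\beta(b|B)=\int R_B(b|B,\omega)\,d\nu$. From now on $a$ and $b$ denote outcomes other than $\varnothing$, and any probability that a rule leaves unassigned goes to $\varnothing$.

\begin{lemma}\label{lem:complete}
Suppose that a partial model and two numbers $\alpha_0,\beta_0$ satisfy, for all measurements and outcomes,
\begin{align}
&\alpha(a|A)\le(1+\ell_B)\,Q(a|A),\qquad \beta(b|B)\le(1+\ell_A)\,Q(b|B),\label{eq:c1}\\
&\sum_a\alpha(a|A)\ge\alpha_0,\qquad\sum_b\beta(b|B)\ge\beta_0,\qquad
m+1-\alpha_0-\beta_0\le\ell_A\ell_B.\label{eq:c2}
\end{align}
Then the state is $(\eta_A,\eta_B)$-local.
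\end{lemma}

\begin{proof}
Add three points to $\Omega$, omitting any whose mass is zero. The first has mass $1+\ell_B-\alpha_0\ge0$. There Bob outputs $\varnothing$, and Alice outputs $a$ with probability
\[
\frac{(1+\ell_B)Q(a|A)-\alpha(a|A)}{1+\ell_B-\alpha_0}.
\]
These numbers are nonnegative by \eqref{eq:c1}, and their sum is at most one by \eqref{eq:c2}. The second point has mass $1+\ell_A-\beta_0$ and does the same for Bob. At the third point both parties output $\varnothing$. Its mass is $\ell_A\ell_B-(m+1-\alpha_0-\beta_0)\ge0$.

The total mass is now $(1+\ell_A)(1+\ell_B)=1/(\eta_A\eta_B)$. The coincidence weights have not changed, and \eqref{eq:c1} holds with equality. After normalization, the pair $(a,b)$ has probability $\eta_A\eta_BQ(a,b|A,B)$, Alice's outcome $a$ has probability $\eta_AQ(a|A)$, and Bob's outcome $b$ has probability $\eta_BQ(b|B)$. The remaining equations in \eqref{eq:loss} follow by subtraction.
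\end{proof}

\subsection{The Splitting Function}

For $t\ge0$ let
\[
F(t)=\begin{cases}t/2,&t\le1,\\ 1-1/(2t),&t\ge1,\end{cases}
\qquad f(t)=F'(t)=\tfrac12\min\{1,t^{-2}\}.
\]
The function $f$ is positive and nonincreasing, so $F$ is increasing and concave. For all $t>0$,
\begin{equation}\label{eq:F}
F(t)+F(1/t)=1,\qquad F(t)\le t/2 .
\end{equation}
The identity will make the two branches add up to $Q$. The inequality will keep rare outcomes rare.

\subsection{The Two Branches}

Condition \eqref{eq:main} says that $\ell_A\ell_B\ge q^2$. Put $\kappa=\ell_A/q>0$, so that
\begin{equation}\label{eq:kappa}
q\kappa=\ell_A,\qquad q/\kappa\le\ell_B .
\end{equation}
Define
\[
g(x)=\min\{2p(x),1\},\qquad h(\lambda)=1+2c(\lambda_3)_+ .
\]

\begin{lemma}\label{lem:cap}
For all $x,\lambda\in\sS$,
\[
\sum_{u\in\{x,-x\}}\frac{2p(u)}{g(u)}\,\bigl(v(u)\cdot\lambda\bigr)_+\le h(\lambda).
\]
\end{lemma}

\begin{proof}
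We may assume that $p(x)\ge1/2\ge p(-x)$. With $r=v(x)\cdot\lambda$ and $r'=v(-x)\cdot\lambda$, the sum is $2p(x)r_++r'_+$. If $r\le0$, this is at most $1$. If $r>0$, then by \eqref{eq:ns} it equals
\[
2c\lambda_3+r'_+-2p(-x)r'\le2c\lambda_3+|r'|\le h(\lambda),
\]
where we used $0\le2p(-x)\le1$.
\end{proof}

In the \emph{first branch} the hidden variable is $(\theta,\lambda)\in(0,1)\times\sS$, with measure
\[
\tfrac12\,\kappa f(\kappa\theta)\,h(\lambda)\,d\theta\,d\sigma(\lambda).
\]
Alice gives each of the two outcomes $x$ of her measurement the probability
\[
\frac{f(\kappa\theta/g(x))}{f(\kappa\theta)}\cdot\frac{2p(x)}{g(x)}\cdot\frac{(v(x)\cdot\lambda)_+}{h(\lambda)} .
\]
The first factor is at most one, since $g\le1$ and $f$ is nonincreasing. By Lemma~\ref{lem:cap}, her two probabilities thus sum to at most one. Bob outputs $y$ exactly when
\[
\theta<g(y)\quad\text{and}\quad y\cdot\lambda>0 .
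\]
At most one of his two outcomes meets this condition.

By \eqref{eq:ks} and \eqref{eq:two}, the weight of the pair $(x,y)$ in this branch is
\begin{equation}\label{eq:coinc}
\int_0^{g(y)}\frac{\kappa}{g(x)}f\Bigl(\frac{\kappa\theta}{g(x)}\Bigr)d\theta\;\cdot\;
p(x)\int(v(x)\cdot\lambda)_+\one{y\cdot\lambda>0}\,d\sigma
=F\Bigl(\frac{\kappa g(y)}{g(x)}\Bigr)\,Q(x,y).
\end{equation}
Taking $u=z$ in \eqref{eq:ks} gives
\[
\frac12\int_{y\cdot\lambda>0}h\,d\sigma=1+\frac{c(1+y_3)}2=p(y)+q,
\qquad \frac12\int h\,d\sigma=2+c=1+2q .
\]
The click weights and the mass of the first branch are therefore
\begin{equation}\label{eq:branch}
\alpha_1(x)=p(x)\,F\bigl(\kappa/g(x)\bigr),\qquad
\beta_1(y)=\bigl(p(y)+q\bigr)\,F\bigl(\kappa g(y)\bigr),\qquad
m_1=(1+2q)F(\kappa).
\end{equation}

The \emph{second branch} is obtained by exchanging Alice and Bob and replacing $\kappa$ by $1/\kappa$. Since $Q$ is symmetric, the pair $(x,y)$ has weight $F\bigl(g(x)/(\kappa g(y))\bigr)Q(x,y)$ there. By \eqref{eq:F}, this and \eqref{eq:coinc} add up to $Q(x,y)$. The disjoint union of the two branches is thus a partial model.

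\subsection{Click Weights and Total Mass}

Add \eqref{eq:branch} to its counterpart for the second branch and apply \eqref{eq:F}. The mass is $m=1+2q$, and
\begin{align*}
\beta(y)&=\bigl(p(y)+q\bigr)F\bigl(\kappa g(y)\bigr)+p(y)F\Bigl(\frac1{\kappa g(y)}\Bigr)
=p(y)+q\,F\bigl(\kappa g(y)\bigr),\\
\alpha(x)&=p(x)+q\,F\bigl(g(x)/\kappa\bigr).
\end{align*}
Since $F(t)\le t/2$ and $g\le2p$,
\[
\beta(y)\le(1+q\kappa)\,p(y),\qquad\alpha(x)\le(1+q/\kappa)\,p(x).
\]
In view of \eqref{eq:kappa}, this proves \eqref{eq:c1}.

In every projective measurement one outcome has $g=1$ and the other has $g\ge g_0:=2(1-q)$. We may therefore take
\[
\alpha_0=1+qF(1/\kappa)+qF(g_0/\kappa),\qquad
\beta_0=1+qF(\kappa)+qF(\kappa g_0).
\]
One of $\kappa$ and $1/\kappa$ is at least one, and $g_0\le1$. Hence $F(g_0/\kappa)+F(\kappa g_0)\ge F(g_0)=1-q$, and
\[
m+1-\alpha_0-\beta_0=q\bigl(1-F(g_0/\kappa)-F(\kappa g_0)\bigr)\le q^2\le\ell_A\ell_B .
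\]
This is \eqref{eq:c2}, and Theorem~\ref{thm:main} follows from Lemma~\ref{lem:complete}.\hfill$\square$

\section{Conclusion}

No choice of state and no number of projective measurements lets two qubits violate a Bell inequality when the two detection efficiencies sum to at most one. The required efficiency also stays above an absolute constant for generalized measurements, and when one party measures projectively with a perfect detector. All three models are explicit and exact. It remains open whether the symmetric threshold, which now lies in $[1/2,2/3]$, equals Eberhard's value.

\section*{Appendix}

\subsection*{A. Proof of Theorem~\ref{thm:povm}}

It suffices to treat POVMs $\{\mu_a\Pi_{x_a}\}$ and $\{\mu'_b\Pi_{y_b}\}$ satisfying \eqref{eq:povm}. The target probabilities are $\mu_a\mu'_bQ(x_a,y_b)$, and $\sum_a\mu_ap(x_a)=\sum_b\mu'_bp(y_b)=1$. We use the response rule of Renner, Tavakoli and Quintino \cite{RTQ23}, which relies on the choice method of \cite{DLR05}. Its proof is included because we also need the second identity below.

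\begin{lemma}[\cite{RTQ23}]\label{lem:rtq}
For each such POVM $\{\mu'_b\Pi_{y_b}\}$ there are probability distributions $r(\,\cdot\,|\lambda,\gamma)$, indexed by $\lambda,\gamma\in\sS$, such that for all $u\in\sS$
\begin{align}
\frac14\iint\one{u\cdot\lambda>0,\ u\cdot\gamma>0}\,r(b|\lambda,\gamma)\,d\sigma(\lambda)\,d\sigma(\gamma)&=\mu'_b\,\frac{1+u\cdot y_b}{2},\label{eq:r1}\\
\frac14\iint r(b|\lambda,\gamma)\,d\sigma(\lambda)\,d\sigma(\gamma)&=2\mu'_b.\label{eq:r2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:povm}, the function
\[
N(\xi)=\sum_b\mu'_b(y_b\cdot\xi)_+=\frac12\sum_b\mu'_b|y_b\cdot\xi|
\]
is even and almost everywhere positive. Draw an index $j$ with probability $\mu'_j/2$. Let $\xi$ be whichever of $\lambda,\gamma$ has the larger absolute inner product with $y_j$. Output $b$ with probability $\mu'_b(y_b\cdot\xi)_+/N(\xi)$, with any convention on null sets. This defines $r$.

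Let $\lambda,\gamma$ be independent and uniform on $\sS$. Then $|y_j\cdot\lambda|$ and $|y_j\cdot\gamma|$ are uniform on $[0,1]$, so given $j$ the vector $\xi$ has $\sigma$-density $|y_j\cdot\xi|/2$. Its unconditional density is $N/2$. By \eqref{eq:ks}, the output is $b$ with probability $\mu'_b/2$. Since $\frac14\sigma\otimes\sigma$ has mass $4$, this proves \eqref{eq:r2}.

Now change the signs of $\lambda$ and $\gamma$ so that both lie in the hemisphere around $u$. Their joint law becomes the restriction of $\frac14\sigma\otimes\sigma$ that appears in \eqref{eq:r1}. The choice between them is unaffected, so $\xi$ has density $N(\xi)\one{u\cdot\xi>0}$. Then \eqref{eq:r1} follows from \eqref{eq:ks}.
\end{proof}

By hypothesis $\ell_A\ell_B\ge4$. Put $\kappa=\ell_A/2$, so that $2/\kappa\le\ell_B$. In the first branch the hidden variable is $(\theta,\lambda,\gamma)\in(0,1)\times\sS^2$, with measure
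\[
2\kappa f(\kappa\theta)\,d\theta\cdot\tfrac14\,d\sigma(\lambda)\,d\sigma(\gamma).
\]
Alice outputs $a$ with probability
\[
\frac{\mu_a}{2}\cdot\frac{f(\kappa\theta/p(x_a))}{f(\kappa\theta)}\cdot\one{v(x_a)\cdot\lambda>0,\ v(x_a)\cdot\gamma>0}.
\]
These probabilities sum to at most one, since $\sum_a\mu_a=2$ and $p\le1$. Bob outputs $b$ with probability $r(b|\lambda,\gamma)\one{\theta<p(y_b)}$.

By \eqref{eq:r1} and \eqref{eq:two}, the pair $(a,b)$ has weight
\[
\mu_a\mu'_b\,F\Bigl(\frac{\kappa p(y_b)}{p(x_a)}\Bigr)\,Q(x_a,y_b).
\]
Alice's click weight is $\mu_ap(x_a)F(\kappa/p(x_a))$. Bob's is $4\mu'_bF(\kappa p(y_b))$ by \eqref{eq:r2}, and the mass of the branch is $8F(\kappa)$.

Add a second branch with the parties exchanged and $\kappa$ replaced by $1/\kappa$. By \eqref{eq:F} the result is a partial model of mass $m=8$. Writing $t=p(y_b)\le1$, we have
\[
\beta(b|B)=\mu'_b\Bigl[t\,F\Bigl(\frac1{\kappa t}\Bigr)+4F(\kappa t)\Bigr].
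\]
The bounds $F\le1$ and $F(\kappa t)\le\kappa t/2$ give $\beta(b|B)\le(1+2\kappa)\mu'_bt$. In the same way $\alpha(a|A)\le(1+2/\kappa)\mu_ap(x_a)$, so \eqref{eq:c1} holds.

Monotonicity gives $F(1/(\kappa t))\ge F(1/\kappa)$, and concavity gives $F(\kappa t)\ge tF(\kappa)$. Summing over outcomes, we may take
\[
\beta_0=F(1/\kappa)+4F(\kappa),\qquad\alpha_0=F(\kappa)+4F(1/\kappa).
\]
Then $\alpha_0+\beta_0=5$, so $m+1-\alpha_0-\beta_0=4\le\ell_A\ell_B$. Lemma~\ref{lem:complete} completes the proof.\hfill$\square$

\subsection*{B. Proof of Theorem~\ref{thm:one}}

Bob must now answer in every round, so both factorizations in \eqref{eq:two} have to be realized within one branch. The hidden variable is $(\theta,\lambda,\gamma)\in(0,q)\times\sS^2$, with measure $k(\theta,\lambda)\,d\theta\,d\sigma(\lambda)\,d\sigma(\gamma)$, where
\[
k(\theta,\lambda)=\begin{cases}1,&\theta\le1/2,\\ e(\lambda)/\theta,&\theta>1/2,\end{cases}
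\]
and $e$ is defined in \eqref{eq:env}.

\paragraph{Responses}
Alice, who measures $\{\mu_a\Pi_{x_a}\}$, outputs $a$ with probability
\[
\one{\theta<p(x_a)}\,\frac{(v(x_a)\cdot\lambda)_+}{k(\theta,\lambda)}\;\mu_a(x_a\cdot\gamma)_+ .
\]
If $\theta<p(x_a)$, then $\theta(v(x_a)\cdot\lambda)_+\le e(\lambda)$, so the fraction is at most one for both ranges of $\theta$. Also $\sum_a\mu_a(x_a\cdot\gamma)_+=\frac12\sum_a\mu_a|x_a\cdot\gamma|\le1$ by \eqref{eq:povm}. Her rule is therefore valid, and \eqref{eq:ks} gives
\begin{equation}\label{eq:alpha}
\alpha(a|A)=\mu_ap(x_a).
\end{equation}
Bob names his outcomes $y$ and $-y$ so that $t:=p(y)\le1/2$. He outputs $y$ with probability
\[
\one{y\cdot\lambda>0}\quad\text{if }\theta\le t,\qquad\qquad
\frac{t^2}{\theta^2}\,\one{v(y)\cdot\gamma>0}\quad\text{if }\theta>t,
\]
and otherwise he outputs $-y$.

\paragraph{Coincidences}
Write $x=x_a$, and consider the weight of $(a,y)$ divided by $\mu_a$. If $p(x)\le t$, it equals $p(x)(1+v(x)\cdot y)/2=Q(x,y)$. If $p(x)>t$, then by \eqref{eq:ks} and \eqref{eq:two} it equals
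\[
t\,\frac{1+v(x)\cdot y}{2}+\frac{1+x\cdot v(y)}{2}\int_t^{p(x)}\frac{t^2}{\theta^2}\,d\theta
=\frac{t}{p(x)}\,Q(x,y)+\Bigl(1-\frac{t}{p(x)}\Bigr)Q(x,y)=Q(x,y).
\]
Bob always answers, so by \eqref{eq:alpha} the pair $(a,-y)$ has weight $\mu_a(p(x)-Q(x,y))=\mu_aQ(x,-y)$. We have a partial model.

\paragraph{Bob's click weights}
The part $\theta\le1/2$ has mass $8$. On this part the outcome $y$ has weight
\[
8t+8\int_t^{1/2}\frac{t^2}{\theta^2}\,d\theta=16t(1-t).
\]
The part $\theta>1/2$ has mass $m'=4\ln(1+c)\int e\,d\sigma$. The average of $|T\lambda|^2$ over the sphere is $1-2c^2/3$, so the Cauchy--Schwarz inequality gives $\int e\,d\sigma\le2\sqrt{1-2c^2/3}$. Together with $\ln(1+c)\le c/\sqrt{1+c}$, this yields
\[
\Bigl(\frac{m'}4\Bigr)^2\le\frac{4c^2-\frac83c^4}{1+c}\le1 .
\]
For the last step, note that the numerator is at most $1$ when $c\le1/2$, and that it never exceeds $3/2$. Thus $m'\le4$.

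When $\theta>1/2$, Bob outputs $y$ with probability at most $4t^2$. Consequently
\begin{align*}
\beta(y)&\le16t(1-t)+4t^2m'\le16t,\\
\beta(-y)&\le8-16t(1-t)+m'\le12-16t+16t^2\le16(1-t),
\end{align*}
where the final inequality uses $t\le1/2$. Since $1+\ell_A=1/\eta_A\ge16$ and $\ell_B=0$, these bounds and \eqref{eq:alpha} give \eqref{eq:c1}. Condition \eqref{eq:c2} holds with $\alpha_0=1$ and $\beta_0=m$, because Bob never outputs $\varnothing$. Lemma~\ref{lem:complete} completes the proof.\hfill$\square$

\end{document}
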